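# Exact nonthermal scars on unstable periodic orbits of chaotic spinor gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum many-body scars (QMBS) are rare, weakly entangled eigenstates that violate the eigenstate thermalization hypothesis (ETH). Scars in Heller's sense are eigenstates with excess weight on an unstable periodic orbit (UPO). In spinor condensates and spin chains the two have been found apart: nonthermal states sit on stable orbits, and states scarred by UPOs are thermal. Here we prove that one eigenstate can be both. For a spin-1 condensate, and for a spin-1 lattice with two-body interactions, we find closed-form eigenstates whose entire phase-space weight converges onto a UPO as the atom number $N$ grows. They violate ETH, and their scarness diverges as $N/\ln N$. On the lattice they form an equally spaced tower with perfect revivals. We prove that both classical limits are chaotic arbitrarily close to the orbit. We also derive a sharp bound on the energy width of permutation-symmetric states on a UPO, which fixes the fate of these scars away from all-to-all coupling.

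*Introduction.*— In a generic isolated many-body system, each highly excited eigenstate looks thermal to few-body observables. This is the content of the ETH [1]. QMBS are exceptions to it, and their regular spacing in energy produces long-lived revivals [2]. They are named after Heller's scars, which are imprints of UPOs on the eigenfunctions of chaotic billiards [3]. Yet variational studies have associated QMBS with regular regions of phase space [4].

Evrard, Pizzi, Mistakidis and Dag [5] compared the two notions numerically in a driven spin-1 condensate and found a dichotomy. ETH-violating eigenstates belong to regular islands. Eigenstates scarred by a UPO obey ETH, have nearly maximal entropy, and exceed the ergodic weight on the orbit by a factor $D\approx1.3$ on average. Thermal scars were later found at stronger driving [6] and in a spin-1 chain [7], and weak scarring has been reported in many static and driven models [8]. For exact QMBS, Omiya found a vanishing Lyapunov exponent in a large-flavor model [9].

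The closest results in the opposite direction are of three kinds. Strongly localized eigenstates have been found numerically in Bose–Hubbard rings [10]. Quantum cat maps have eigenstates with half their weight on a UPO [11]. In integrable systems, eigenfunctions can concentrate on a hyperbolic point at a logarithmic rate [12]. To our knowledge, no exact QMBS of a chaotic many-body system was known to concentrate on a UPO.

Here we construct such states by combining the mechanism of Ref. [12] with the embedding method of Shiraishi and Mori [13]. We then prove that the dichotomy returns, for exact permutation-symmetric eigenstates, once the coupling that drives the instability is no longer all-to-all. All results are analytical, and the proofs are in the Supplementary Material (SM).

*Model.*— We consider $N$ spin-1 atoms with Zeeman states $|\mu\rangle$, $\mu=0,\pm$, and total spin $\hat{\mathbf S}$. Let $\hat E_{\mu\nu}=\sum_i|\mu\rangle\langle\nu|_i$ and $\hat N_\mu=\hat E_{\mu\mu}$. A single-mode condensate corresponds to the permutation-symmetric subspace, where $\hat E_{\mu\nu}=\hat a_\mu^\dagger\hat a_\nu$. We start from a Zeeman term, $\omega>0$, and spin-changing collisions [14],

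$$\hat H_0=\omega\hat S_z+\frac{\hat F}{N-1},\qquad \hat F=\sum_{i<j}\hat v_{ij},\qquad \hat v=\big(|{+-}\rangle+|{-+}\rangle\big)\langle00|+\text{H.c.}\tag{1}$$

In a condensate, $\hat F=\hat a_+^\dagger\hat a_-^\dagger\hat a_0^2+\text{H.c.}$ As in Ref. [5], we break integrability with a transverse field, but we make its strength depend on the state:

$$\hat H_A=\hat H_0+\frac{\kappa}{N^2}(\hat S_z-M)\,\hat S_x\,(\hat S_z-M),\tag{2}$$

$$\hat H_B=\hat H_0+\sum_{i<j}J_{ij}\,\hat\Pi_{ij}\,(\hat s_{x,i}+\hat s_{x,j}).\tag{3}$$

Model A is a single-mode condensate with an integer parameter $M$. Model B is a lattice with $3^N$ states and only two-body interactions. In it, $\hat\Pi_{ij}$ projects a pair onto its antisymmetric states. The couplings $J_{ij}=J_{ji}\ge0$ are arbitrary subject to $\sum_jJ_{ij}=\kappa$, and may for instance connect nearest neighbors on a ring.

The classical limit is built on coherent states $|\zeta\rangle^{\otimes N}$, with $\zeta\in\mathbb C^3$ normalized. We write $n_\mu=|\zeta_\mu|^2$, $m=n_+-n_-$ and $s_{x,y}=\langle\zeta|\hat s_{x,y}|\zeta\rangle$. Both models lead to $i\dot\zeta=\partial h/\partial\bar\zeta$ with

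$$h=\omega m+2\,\mathrm{Re}\big(\bar\zeta_+\bar\zeta_-\zeta_0^2\big)+p\,g(m)\,s_x .\tag{4}$$

In model A, $p=\kappa$ and $g=(m-m_0)^2$, where $m_0=\lim M/N$. In model B the one-atom state may also be mixed. The states $\rho=(1-3\epsilon)|\zeta\rangle\langle\zeta|+\epsilon\mathbb 1$ form an invariant family, on which $g=1$ and $p\simeq\kappa\epsilon/2$. That chaos in SU(3) models can depend on the purity of $\rho$ goes back to Ref. [15].

Throughout, $m_0\in(0,1)$ is fixed and avoids a discrete set given in the SM. The coupling $\kappa>0$ is independent of $N$. It is small in model A and arbitrary in model B.

Both models have the periodic orbit

$$\gamma:\quad\zeta_0=0,\qquad\zeta_\pm=\sqrt{\tfrac{1\pm m_0}{2}}\;e^{\mp i\omega t},\tag{5}$$

with period $\pi/\omega$ and energy $\omega m_0$ per atom. It is unstable, with Lyapunov exponent $\lambda=\sqrt{1-m_0^2}$.

Chaos accumulates on $\gamma$. In model A, each nearby energy shell other than that of $\gamma$ contains a UPO with a transverse homoclinic orbit. In model B, the shell of $\gamma$ itself contains such a UPO for every small $\epsilon>0$. In both cases these UPOs converge to $\gamma$. Each belongs to a Smale horseshoe, so both flows have positive topological entropy.

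*Quantum scars and nonthermal eigenstates.*— Take $0\le M\le N$ such that $L=(N-M)/4$ is an integer, and let $L'=(N+M)/4$. In the Fock basis $|N_+,N_0,N_-\rangle$, define

$$|\psi_M\rangle=\frac1{\sqrt Z}\sum_{j=0}^{L}(-1)^j\sqrt{W_j}\;|2L'-2j,\;4j,\;2L-2j\rangle,\tag{6}$$

$$W_j=b(j)\,b(j-\tfrac14)\,\frac{b(L-j)\,b(L'-j)}{b(L)\,b(L')},\qquad b(x)=\frac{\Gamma(x+\frac12)}{\Gamma(x+1)},\qquad Z=\sum_jW_j .\tag{7}$$

This state is annihilated by $\hat F$, by $\hat S_z-M$ and by every $\hat\Pi_{ij}$. It is therefore an exact eigenstate of $\hat H_A$, with energy $\omega M$. In model B, all $\lfloor N/4\rfloor+1$ such states are eigenstates, and they form a tower with spacing $4\omega$.

Let $N\to\infty$ with $M/N\to m_0$. We write $\simeq$ when a ratio tends to one, and $\asymp$ when it stays between positive constants. The states have four properties.

(i) *Their whole weight lies on the UPO.* The Husimi function $Q(\zeta)=|\langle\psi_M|\zeta^{\otimes N}\rangle|^2$, normalized as a probability measure, converges weakly to the uniform measure on $\gamma$.

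(ii) *Their scarness diverges.* Following Ref. [5], let $D$ be the ratio of $\oint_\gamma Q$ to its value for an ergodic reference state. As reference we take coherent states mixed uniformly over the energy shell. On the orbit with $m=M/N$,

$$Q\simeq\frac{\sqrt2\,\Gamma(\frac14)}{\Gamma(\frac34)}\,\frac{1}{\lambda\sqrt N\,\ln N},\qquad D\asymp\frac{N}{\ln N}.\tag{8}$$

This is within a logarithm of the value $D\asymp N$ for the Fock state with $N_0=0$.

(iii) *They violate ETH.* The population $\hat n_0=\hat N_0/N$ obeys

$$\langle\hat n_0\rangle\simeq\frac{\lambda\,\mathrm{arccosh}(1/m_0)}{\ln N}\to0 .\tag{9}$$

Its thermal value at the same energy stays above a positive constant in both models.

(iv) *Their entropy is low.* The one-body entropy $\mathcal S^{(1)}$ tends to a limit below $\ln2$, whereas the scars of Ref. [5] nearly reach $\ln3$. The entropy of the $+$ mode is $\mathcal S^{(+)}\simeq\frac12\ln N$, half its maximum. In model B, the entanglement entropy of any set of sites is at most $2\ln(N+2)$.

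These properties have a simple interpretation. The weight $W_j\sim1/j$ is proportional to the time that a homoclinic trajectory spends near $N_0=4j$. A full loop, cut off at the level of one atom, lasts about $\lambda^{-1}\ln N$, and almost all of that time is spent close to $\gamma$.

*Dynamics.*— For the scars of Ref. [5], a finite revival is followed by thermalization. In model B, every superposition of tower states returns with unit fidelity at all multiples of $\pi/2\omega$, for every $N$. For an equal superposition of $R$ consecutive states near $M=m_0N$, with $1\ll R\ll N$,

$$N^{-2}\langle\hat E_{+-}^2\rangle_t=\tfrac14\lambda^2\,e^{4i\omega t}+o(1)\tag{10}$$

uniformly in time. This is the classical signal on $\gamma$, and it never decays.

The instability is nevertheless visible in the eigenstates themselves. In both models, at any fixed $t$, the out-of-time-order correlator (OTOC) satisfies

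$$\lim_{N\to\infty}\frac1{N^2}\big\|[\hat E_{0+}(t),\hat E_{0+}]\,\psi_M\big\|^2=\frac{(1+m_0)^2}{4}\sinh^2\lambda t .\tag{11}$$

Thus the absence of Lyapunov growth found in Ref. [9] is not a general property of embedded QMBS.

*Beyond all-to-all interactions.*— Reference [5] asked what becomes of scars when the interactions cease to be all-to-all. For any local dimension, consider

$$\hat H=\sum_i\hat u_i+\sum_{i<j}K_{ij}\,\hat v_{ij}+\sum_{i<j}\hat\Pi_{ij}\,\hat w^{(ij)}\,\hat\Pi_{ij}.\tag{12}$$

Here $\hat u$ is a fixed one-site operator, $\hat v$ is now any fixed exchange-symmetric pair interaction, and $\hat w^{(ij)}$ are arbitrary Hermitian pair operators. The couplings satisfy $K_{ij}=K_{ji}\ge0$ and $\sum_jK_{ij}=1$. This class contains the chain of Ref. [7] and power-law interactions on periodic lattices.

Take any permutation-symmetric states whose Husimi measures converge to the time average along a mean-field periodic orbit, with largest Lyapunov exponent $\lambda$. Their energy width obeys

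$$\Delta E\ge\sigma\,[\lambda-o(1)],\qquad\sigma^2=\sum_{i<j}\Big(K_{ij}-\frac1{N-1}\Big)^2,\tag{13}$$

where the $o(1)$ does not depend on $K$ or $\hat w$. At large $N$, an exact symmetric eigenstate on a UPO therefore requires $\sigma=0$, that is, uniform $K_{ij}$.

The bound is sharp. For $\hat u=\omega\hat s_z$ and the $\hat v$ of Eq. (1), the states (6) attain it for every pattern $K_{ij}$. On a ring with $K_{ij}\propto r_{ij}^{-\alpha}$ and $\alpha<1/2$, their width tends to the finite value $\lambda\alpha/\sqrt{2-4\alpha}$. For nearest neighbors it grows as $\lambda\sqrt N/2$.

Equation (13) ties the leakage out of the mean-field manifold [4,7] to the classical instability. It complements the structure theorem of Ref. [16], which assumes that a whole ferromagnetic tower is exact. It is also consistent with the breakdown of long-range QMBS near classical instabilities described in Ref. [17].

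*Discussion and Outlook.*— Scarring by a UPO does not force an eigenstate to be thermal, and ETH violation does not force its orbit to be stable. The states (6) raise the scarness from order one to $N/\ln N$, and replace a transient revival by perfect ones. Within the class (12), exact symmetric states of this kind require all-to-all coupling.

The results have three limits. First, Eqs. (2) and (3) are engineered, and we prove nothing about individual eigenstates of the Hamiltonian of Ref. [5]. Second, we establish chaos through horseshoes, and do not prove ETH for the rest of the spectrum. Third, $\gamma$ is a limit of horseshoes, but its own homoclinic loop stays unsplit because it lies in an invariant manifold on which the motion is integrable. Some such structure is to be expected, since full concentration on a closed orbit is impossible for Anosov geodesic flows [18]. Whether ETH-violating eigenstates can concentrate on a UPO whose homoclinic intersections are all transverse remains open in these many-body systems.

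# Supplementary Material

The first two sections derive the classical limit and prove that it is chaotic. The next three establish the eigenstates, their nonthermal character and their dynamics. The last proves Eq. (13).

## 1. Classical limit

At $p=0$, Eq. (4) gives

$$i\dot\zeta_\pm=\pm\omega\zeta_\pm+\bar\zeta_\mp\zeta_0^2,\qquad i\dot\zeta_0=2\zeta_+\zeta_-\bar\zeta_0 .\tag{S1}$$

Equation (5) is a solution, and along it $2\zeta_+\zeta_-=\lambda$. Transverse perturbations therefore evolve as

$$\zeta_0(t)=\zeta_0\cosh\lambda t-i\bar\zeta_0\sinh\lambda t,\tag{S2}$$

so $\gamma$ is hyperbolic. In model A, the term $(m-m_0)^2s_x$ vanishes to third order on $\gamma$. It changes neither the orbit nor its linearization.

In model B, the mean-field equation for a uniform one-atom state is $i\dot\rho=[\hat h,\rho]$. Here $\hat h$ is obtained by averaging each pair term over the partner atom. Writing $\hat\Pi=(1-\text{SWAP})/2$, we find, up to a constant,

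$$\hat h=\omega\hat s_z+\mathrm{Tr}_2(\hat v\rho_2)+\tfrac\kappa2\,(\hat s_x-\hat s_x\rho-\rho\hat s_x).\tag{S3}$$

This does not depend on the pattern $J_{ij}$. For uniform $J_{ij}$ the equation is exact at fixed time as $N\to\infty$ [19]. For other patterns it defines the classical limit, as in Ref. [7].

Set $\rho=rP+\epsilon\mathbb 1$, with $P=|\zeta\rangle\langle\zeta|$ and $r=1-3\epsilon$. Using $\mathrm{Tr}_2\hat v=0$ and $[\hat s_xP+P\hat s_x,P]=[\hat s_x,P]$, we get

$$i\dot P=\big[\,\omega\hat s_z+r\,\mathrm{Tr}_2(\hat vP_2)+\tfrac12\kappa\epsilon\,\hat s_x,\;P\,\big].\tag{S4}$$

After rescaling time by $r$, this is the flow of Eq. (4) with $\omega\to\omega/r$, $g=1$ and $p=\kappa\epsilon/2r$. The energy per atom is $r^2h$, so the shell of $\gamma$ is $h=\omega m_0/r^2$.

## 2. Homoclinic chaos

### 2.1 Unperturbed homoclinic orbits

Substitute $\zeta_\pm=x_\pm e^{\mp i(\omega t+\varphi)}$ and $\zeta_0=e^{-i\pi/4}x_0$, with real $x_\mu$. Equation (S1) becomes $\dot x_\pm=-x_\mp x_0^2$ and $\dot x_0=2x_+x_-x_0$. With $\Delta=1+m_0\cosh2\lambda t$, a solution is

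$$x_0=\frac{\lambda}{\sqrt\Delta},\qquad x_+=\sqrt{\frac{m_0(1+m_0)}{\Delta}}\cosh\lambda t,\qquad x_-=-\sqrt{\frac{m_0(1-m_0)}{\Delta}}\sinh\lambda t .\tag{S5}$$

It tends to $\gamma$ as $t\to\pm\infty$. As $\varphi$ varies, these orbits fill the stable and unstable manifolds of $\gamma$.

Define $a>0$ by $\cosh2a=1/m_0$. Then $\Delta=2m_0\cosh(\lambda t+a)\cosh(\lambda t-a)$, and

$$s_x+is_y=\sqrt2\,(\bar\zeta_+\zeta_0+\bar\zeta_0\zeta_-)=\frac{\lambda}{\sqrt2}\,e^{i(\omega t+\varphi)}\big[\mathrm{sech}(\lambda t+a)-i\,\mathrm{sech}(\lambda t-a)\big].\tag{S6}$$

Since $\int e^{i\nu x}\,\mathrm{sech}\,x\,dx=\pi\,\mathrm{sech}(\pi\nu/2)$, the Melnikov integral is

$$\mathcal M(\varphi)=\int_{-\infty}^{\infty}s_y\,dt=\sqrt2\,\pi\,\frac{\cos(\omega a/\lambda-\pi/4)}{\cosh(\pi\omega/2\lambda)}\,\sin(\varphi-\pi/4).\tag{S7}$$

We exclude the values of $m_0$ at which the cosine vanishes. They form a discrete set, because $a/\lambda=a\coth2a$ is strictly increasing. We also exclude the finitely many $m_0$ for which $\omega m_0$ is a critical value of the polynomial $h|_{p=0}$. Then $\mathcal M$ has simple zeros, and the energy shell of $\gamma$ is smooth for small $p$.

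### 2.2 Splitting of the manifolds

We follow Melnikov's method [20], arranged to be uniform near a zero of $g$. Let the frequency, $p$ and the energy $E$ be close to $\omega$, $0$ and $\omega m_0$. By hyperbolicity, $\gamma$ continues to a UPO $\gamma'$ on the shell $h=E$. Its invariant manifolds and their asymptotic phases depend smoothly on the parameters.

Cut the flow transversally along the circle $t=0$ of Eq. (S5). There $\zeta_-=0$, and $h$ has a nonzero derivative along $\zeta_-$ while $m$ does not. Hence $m$ and $\varphi=\arg(\zeta_0/\zeta_+)+\pi/4$ are coordinates on the cut within the shell. The two manifolds of $\gamma'$ meet it in graphs $m^u(\varphi)$ and $m^s(\varphi)$.

The exact equation for the magnetization is $\dot m=p\,g(m)\,s_y$. In model A, the surface $m=m_0$ is thus invariant, and the flow on it is unperturbed. It contains $\gamma'$ only if $E=\omega m_0$. For any other $E$, both $\gamma'$ and its manifolds lie strictly on one side of it. In either model we can then define $U=\int dm/g(m)$, which obeys $\dot U=p\,s_y$.

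Let $z^{u,s}(t)$ be the trajectories through the two graphs at angle $\varphi$. Let $y^{u,s}(t)$ be the solutions on $\gamma'$ that they approach as $t\to\mp\infty$. Integrating $\dot U$ gives

$$\frac{U(m^u)-U(m^s)}{p}=\int_{-\infty}^0\![s_y(z^u)-s_y(y^u)]\,dt+\int_0^\infty\![s_y(z^s)-s_y(y^s)]\,dt+\int_{y^s(0)}^{y^u(0)}\!s_y\,dt ,\tag{S8}$$

where the last integral runs along $\gamma'$.

The first two integrands and their $\varphi$ derivatives decay exponentially, uniformly in the parameters. The right side does not involve $U$, so it is regular even at $E=\omega m_0$. As the parameters approach their unperturbed values, it converges in $C^1$ to $\mathcal M(\varphi)$, since $s_y=0$ on $\gamma$. It therefore has a simple zero throughout a neighborhood of those values.

For $p\ne0$, the two graphs cross transversally at that zero. By the Smale–Birkhoff theorem [20], a hyperbolic periodic orbit with a transverse homoclinic orbit belongs to a horseshoe. This covers model A for small fixed $\kappa$ and all nearby $E\neq\omega m_0$. By Sec. 1, it also covers model B for any $\kappa$ and all small $\epsilon>0$.

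## 3. Exact eigenstates and their Husimi function

The operator $\hat F$ maps the Fock states of Eq. (6) to states with $N_0=4j+2$, where $0\le j<L$. Each of these is reached from two terms only, $j$ and $j+1$. The matrix elements are, respectively,

$$\sqrt{(4j+1)(4j+2)(2L-2j)(2L'-2j)},\qquad\sqrt{(4j+3)(4j+4)(2L-2j-1)(2L'-2j-1)} .$$

Since $b(x+1)/b(x)=(x+\frac12)/(x+1)$, the ratio of the first to the second equals $\sqrt{W_{j+1}/W_j}$. The alternating signs then give $\hat F\psi_M=0$. Moreover, $\psi_M$ is symmetric and $\hat\Pi_{ij}$ commutes with $\hat s_{x,i}+\hat s_{x,j}$. Hence $\hat H_{A,B}\psi_M=\omega M\psi_M$.

For the asymptotics we use $b(x)=x^{-1/2}[1+O(1/x)]$, and $b(x)\asymp(1+x)^{-1/2}$ for $x\ge-\frac14$. Because $L'-j\ge M/2\asymp N$,

$$W_j=\frac{1+O(1/j)+O(j/N)}{j}\quad(1\le j\le L/2),\qquad W_j\asymp\frac1{\sqrt{N(1+L-j)}}\quad(j>L/2).\tag{S9}$$

The second range has total weight $O(1)$, so $Z=\ln N+O(1)$.

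At fixed $n=4j/N$, one has $jW_j\to\lambda/\sqrt{(1-n)^2-m_0^2}$, and Eq. (S9) provides an integrable bound. Therefore

$$Z\langle\hat n_0\rangle=\frac4N\sum_jjW_j\to\int_0^{1-m_0}\frac{\lambda\,dn}{\sqrt{(1-n)^2-m_0^2}}=\lambda\,\mathrm{arccosh}\frac1{m_0},\tag{S10}$$

which is Eq. (9).

Let $\mu_N$ be the normalized Husimi measure. We use the quantum de Finetti theorem [21]: for a symmetric state and fixed $k$, the $k$-atom density matrix equals $\int|\zeta\rangle\langle\zeta|^{\otimes k}d\mu_N$ up to $O(1/N)$ in trace norm. With $k=1$ and $2$, it gives

$$\int n_0\,d\mu_N\to0,\qquad\int(m-m_0)^2\,d\mu_N\to0 .$$

Every limit of $\mu_N$ is thus supported on $\{n_0=0,\ m=m_0\}=\gamma$. Since $\psi_M$ has definite $S_z$, the limit is invariant under rotations about $z$, which act transitively on $\gamma$. This proves (i).

On the orbit with $n_\pm=(1\pm M/N)/2$, only $j=0$ contributes to $Q$. Stirling's formula gives

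$$Q=\frac{W_0}{Z}\binom{N}{2L}n_+^{2L'}n_-^{2L}\simeq\frac{W_0}{\lambda\ln N}\sqrt{\frac{2}{\pi N}},\qquad W_0=\sqrt\pi\,\frac{\Gamma(\frac14)}{\Gamma(\frac34)} .\tag{S11}$$

The Husimi function of the reference state is the Liouville average of $|\langle\zeta|\zeta'\rangle|^{2N}$ over $\zeta'$ in the shell. This kernel is asymptotically a Gaussian of width $N^{-1/2}$, and the shell is smooth and three-dimensional. The average is therefore $\asymp N^{-3/2}$, which proves (ii). Any reference with bounded density on the shell gives at least the same growth of $D$.

## 4. Violation of ETH and entropies

*Model A.* The coherent states resolve the identity. For any polynomial $\phi$, the normalized trace of $\phi(\hat H_A/N)\,\hat n_0$ thus converges to $\int\phi(h)\,n_0\,d\zeta$. By approximation, the same holds for an energy window. Letting $N\to\infty$ and then shrinking the window, the microcanonical value of $\hat n_0$ tends to the Liouville average of $n_0$ over the shell. This is positive, because $n_0=0$ has measure zero in the shell.

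*Model B.* Let $\beta$ be the inverse temperature at which the Gibbs state has energy $\omega M$. The fully polarized states have energies $\pm\omega N$, and the entropy is at most $N\ln3$. The Gibbs variational principle then gives

$$|\beta|\le\frac{\ln3}{\omega(1-M/N)} .$$

Split $\hat H_B=\hat H_i+\hat H'$, where $\hat H_i$ collects the terms acting on site $i$. Then $\|\hat H_i\|\le C=\omega+\sqrt2+\kappa$. Let $Z'$ be the partition function of $\hat H'$ on the other sites. Jensen's inequality, applied to $|0\rangle_i$ tensored with each eigenvector of $\hat H'$, gives

$$\mathrm{Tr}\big(|0\rangle\langle0|_i\,e^{-\beta\hat H_B}\big)\ge e^{-|\beta|C}Z' .$$

Also $\mathrm{Tr}\,e^{-\beta\hat H_B}\le3e^{|\beta|C}Z'$. Hence $\langle\hat n_0\rangle_\beta\ge\frac13e^{-2|\beta|C}$, which is bounded below uniformly in $N$. Together with Eq. (9), this proves (iii).

*Entropies.* Since $S_z$ is fixed, the one-body density matrix is diagonal. Its entries tend to $(1\pm m_0)/2$ and $0$, so $\lim\mathcal S^{(1)}<\ln2$. The density matrix of the $+$ mode has eigenvalues $W_j/Z$, and Eq. (S9) yields

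$$\mathcal S^{(+)}=\ln Z+Z^{-1}\big[\tfrac12\ln^2N+O(\ln N)\big]\simeq\tfrac12\ln N .$$

Any $k$ sites lie in their own symmetric subspace, of dimension $(k+1)(k+2)/2$. This bounds their entropy and completes (iv).

## 5. Revivals and OTOC

The tower energies differ by multiples of $4\omega$, which gives the perfect revivals.

The operator $\hat E_{+-}^2$ maps term $j$ of $\psi_M$ to term $j$ of $\psi_{M+4}$. For $j\le\delta N$, its matrix element is $N^2[\lambda^2/4+O(\delta)+o(1)]$, and the weights of the two states agree up to a factor $1+O(\delta)+o(1)$. The terms with $j>\delta N$ have total probability $O(1/\ln N)$. Letting $N\to\infty$ and then $\delta\to0$ gives

$$N^{-2}\langle\psi_{M+4}|\hat E_{+-}^2|\psi_M\rangle\to\lambda^2/4 .$$

The superposition contains $R-1$ such pairs, each with weight $1/R$ and phase $e^{4i\omega t}$. This proves Eq. (10).

For Eq. (11) we work in the symmetric subspace, which both Hamiltonians preserve. We use the following standard facts about Berezin–Toeplitz operators [22]:

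- Polynomials in $\hat E_{\mu\nu}/N$ are such operators, and the class is closed under products.
- Evolution over a fixed time preserves the class and transports the leading symbol by the classical flow.
- $N$ times a commutator has, up to a phase, the Poisson bracket as its leading symbol.
- Expectation values converge to the integral of the leading symbol against the limiting Husimi measure.

By (i), the limit in Eq. (11) is then the average over $\gamma$ of $|\{\bar\zeta_0(t)\zeta_+(t),\bar\zeta_0\zeta_+\}|^2$. Since $\zeta_0=0$ on $\gamma$, Eq. (S2) shows that this bracket has modulus $n_+\sinh\lambda t$. With $n_+=(1+m_0)/2$, Eq. (11) follows.

## 6. Energy width and Lyapunov exponent

Both sides of Eq. (13) are controlled by the amplitude for exciting a pair out of the coherent state,

$$\chi(\zeta)=\big\|(P^\perp\otimes P^\perp)\,\hat v\,|\zeta\zeta\rangle\big\|,\qquad P^\perp=\mathbb 1-|\zeta\rangle\langle\zeta| .\tag{S12}$$

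An overline denotes the time average along the orbit.

### 6.1 Energy width

Let $\psi$ be symmetric, and set $\tilde K_{ij}=K_{ij}-1/(N-1)$. The rows of $\tilde K$ sum to zero. The $\hat w$ terms annihilate $\psi$, so

$$\hat H\psi=\Big(\sum_i\hat u_i+\frac1{N-1}\sum_{i<j}\hat v_{ij}\Big)\psi+\phi,\qquad\phi=\sum_{i<j}\tilde K_{ij}\hat v_{ij}\psi .\tag{S13}$$

The first vector is symmetric. The vector $\phi$ is orthogonal to all symmetric states, because the symmetric projection of $\hat v_{ij}\psi$ does not depend on the pair. Hence $\Delta E\ge\|\phi\|$, with equality if $\psi$ is an eigenstate of the operator in parentheses.

For a fixed pair $(i,j)$, the sum of $\tilde K$ over pairs sharing exactly one site with it is $-2\tilde K_{ij}$. The sum over disjoint pairs is $\tilde K_{ij}$. Therefore

$$\|\phi\|^2=\sigma^2\,\big\langle\hat v_{12}^2-2\hat v_{12}\hat v_{13}+\hat v_{12}\hat v_{34}\big\rangle_\psi .\tag{S14}$$

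In a coherent state, the expectation value equals $\chi^2$. To see this, expand $P^\perp\otimes P^\perp$ in Eq. (S12) and use the exchange symmetry of $\hat v$. The de Finetti theorem with $k=4$ then gives

$$\|\phi\|^2=\sigma^2\big[\,\overline{\chi^2}+o(1)\big].\tag{S15}$$

### 6.2 Lyapunov exponent

Perturb the orbit independently at each site, $\zeta_i=\zeta+\xi_i$ with $\xi_i\perp\zeta$. Let $\hat V_{ij}$ be the full pair term of Eq. (12), and $\hat h_i$ the mean field at site $i$. The linearized mean-field equation is

$$i\dot\xi_i=\hat h_i\xi_i+P^\perp\sum_j\Big(\langle\zeta|_j\hat V_{ij}|\zeta\,\xi_j\rangle+\langle\xi_j|_j\hat V_{ij}|\zeta\zeta\rangle\Big).\tag{S16}$$

The first two terms are Hermitian and conserve $\sum_i\|\xi_i\|^2$. In the third, the $\hat w$ terms drop out because $\hat\Pi|\zeta\zeta\rangle=0$. Thus

$$\frac12\frac{d}{dt}\sum_i\|\xi_i\|^2=2\,\mathrm{Im}\sum_{i<j}K_{ij}\langle\xi_i\xi_j|\hat v|\zeta\zeta\rangle\le\chi\sum_{i<j}K_{ij}\big(\|\xi_i\|^2+\|\xi_j\|^2\big)=\chi\sum_i\|\xi_i\|^2 .\tag{S17}$$

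Every Lyapunov exponent is therefore at most $\overline\chi\le(\overline{\chi^2})^{1/2}$. Combined with Eq. (S15), this proves Eq. (13).

### 6.3 Sharpness

For the interaction of Eq. (1), $\hat v|\zeta\zeta\rangle=2\zeta_+\zeta_-|00\rangle$ on $\gamma$, so $\chi=\sqrt{1-m_0^2}$. The uniform perturbation (S2) grows at exactly this rate, which is thus the largest exponent. Moreover, $\psi_M$ is an eigenstate of the operator in parentheses in Eq. (S13). Hence $\Delta E=\sigma[\lambda+o(1)]$.

Finally, $\sigma^2=\sum_{i<j}K_{ij}^2-N/[2(N-1)]$. For nearest neighbors on a ring, $K_{ij}=1/2$ and $\sigma^2\simeq N/4$. For a power law with $\alpha<1/2$, one has $K_{ij}\simeq(1-\alpha)(2r_{ij}/N)^{-\alpha}/N$, so

$$\sigma^2\to\frac{(1-\alpha)^2}{2(1-2\alpha)}-\frac12=\frac{\alpha^2}{2-4\alpha}.$$

These give the widths quoted in the main text.
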